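\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Simple sweepouts by counting resolutions]{Simple sweepouts of a Riemannian 2-sphere by counting resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chambers and Liokumovich proved that a Riemannian $2$-sphere which can be swept out by closed curves of length less than $L$ can also be swept out by simple curves of length less than $L$. We give a short, self-contained proof of their theorem.

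The proof needs no Reidemeister moves, no turning numbers, and no earlier result on converting homotopies to isotopies. These are replaced by one explicit homotopy and one polynomial identity modulo $2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Riemannian metric $g$ on $S^2$ and put $S^1=\R/\Z$. Write $\Lambda$ for the space of smooth closed curves in $S^2$, with the smooth topology, and $E(\alpha)=\int_0^1|\alpha'|^2$ for the energy of a curve $\alpha$. The \emph{degree} of a family $\{\gamma_t\}_{t\in S^1}$ of closed curves is the degree of the map $(t,s)\mapsto\gamma_t(s)$ from the torus to $S^2$. It identifies $H_1(\Lambda,\Z)$ with $\Z$. A \emph{sweepout} is a loop in $\Lambda$ of degree one, and the \emph{width} of the sphere is
$$W=\inf_{\{\gamma_t\}}\ \max_t\sqrt{E(\gamma_t)},$$
with $\{\gamma_t\}$ ranging over all sweepouts.

Birkhoff's min-max argument \cite{Bir} produces a closed geodesic of length $W$. M.~Freedman asked whether such an argument can produce an embedded one, and Chambers and Liokumovich \cite{CL2} showed that it can.

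\begin{theorem}[\cite{CL2}]\label{thm:geodesic}
The width $W$ is the length of a simple closed geodesic of $(S^2,g)$.
\end{theorem}

They deduced this from the main theorem of their paper, which we now state. Call a sweepout \emph{simple} if each of its curves is either embedded or constant.

\begin{theorem}[\cite{CL2}]\label{thm:main}
Let $\gamma:S^1\times S^1\to S^2$ be a continuous map of odd degree with $\sup_t\length(\gamma_t)<L$. Then $(S^2,g)$ has a simple sweepout, starting and ending at a constant curve, whose curves have length less than $L$ and energy less than $L^2$.

In particular, if some sweepout has all lengths less than $L$ and all energies less than $E$, then so does some simple sweepout.
\end{theorem}

The second statement is the first one applied with $\min(L,\sqrt E)$ in place of $L$, because $\length^2\le E$ for every curve. The purpose of this article is to give a simpler proof of Theorem \ref{thm:main}.

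The proof in \cite{CL2} first uses multijet transversality to decompose the family into Reidemeister moves. A formula derived from Whitney's theorem on turning numbers, together with a sign analysis on a graph of self-intersections, then yields a short contraction of one of the curves. Next comes the main theorem of \cite{CL1}, which converts homotopies to isotopies by a move-by-move study of a second graph, whose vertices are resolutions of the curves. A last argument recovers the degree. The later work \cite{CCMOR}, which makes the sweepout monotone, builds on these results, and \cite{LMS} adapts the argument of \cite{CL1} to link diagrams. We know of no other proof.

Our argument has the same two steps, but it constructs neither graph. The first step is to contract a curve of the family through short curves. If this were impossible, a one-line formula would give a homotopy from $\gamma$ to its composition with the antipodal map, and the degree would vanish (Lemma \ref{lem:contraction}).

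We may therefore start the family at the boundary of a small disc $D_0$. For the second step, color the complement of each curve like a checkerboard. Count the resolutions of the curve which are connected and whose black side can be isotoped to $D_0$ with short boundary. The parity of this count is unchanged when the curve is modified in a small ball, however many strands cross that ball (Lemmas \ref{lem:tangle} and \ref{lem:parity}). At the start the count is $1$. Since the degree is odd, the family returns to $\partial D_0$ with the colors exchanged. Hence $D_0$ can be isotoped to its complement with short boundary, and this isotopy is the simple sweepout.

Several of the ideas are borrowed. Contracting a curve through subloops of the family comes from \cite{CL1,CL2}, and applying a parity argument to connected resolutions comes from \cite{CL1}. The set of subloops used in Lemma \ref{lem:contraction} is the one underlying Turaev's cobracket \cite{Tu} and the Goresky--Hingston coproduct \cite{GH}. Our count is a version of the Kauffman bracket \cite{Ka} modulo $2$; see \cite{FK} for another use of the bracket as a homotopy invariant of curves. Lemma \ref{lem:tangle} is a form of the classical theorem of Rumer, Teller and Weyl on noncrossing pairings \cite{RTW}, and Lemma \ref{lem:small} combines the Alexander trick with a logarithmic cutoff. What we contribute is the proof of Lemma \ref{lem:contraction} and the use of the colored count. All of these lemmas are proved below.

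As in \cite{CL2}, allowing any odd degree gives a partial answer to a question of Hingston and Rademacher \cite{HR}. For $X\in H_1(\Lambda,\Z)$, let $cr(X)$ be the infimum of $\max_t\sqrt{E(\gamma_t)}$ over the families representing $X$.

\begin{corollary}[\cite{CL2}]\label{cor:levels}
For a generator $X$ of $H_1(\Lambda,\Z)$ and every odd integer $k$, we have $cr(kX)=cr(X)$.
\end{corollary}

Theorem \ref{thm:geodesic} and Corollary \ref{cor:levels} are deduced in the last section. We do not treat the further application in \cite{CL2} to isotopies of contractible curves on arbitrary surfaces.

\section{Isotopies and resolutions in a small ball}

Until the end of Section \ref{sec:proof}, $\gamma$ and $L$ are as in Theorem \ref{thm:main}, and $\ell$ is a fixed number with
$$\sup_t\length(\gamma_t)<\ell<L.$$

\subsection{Small isotopies}

By a \emph{disc} we mean a closed disc in $S^2$ with smooth boundary. An \emph{isotopy} is a smooth path $\{\phi_t\}_{t\in[0,1]}$ of diffeomorphisms of $S^2$ starting at the identity.

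\begin{definition}
Two discs are \emph{equivalent}, written $D\sim D'$, if there is an isotopy with $\phi_1(D)=D'$ and $\length(\phi_t(\partial D))<L$ for all $t$.
\end{definition}

This is an equivalence relation on discs whose boundary is shorter than $L$. The next lemma is the only length estimate for isotopies that we need.

\begin{lemma}\label{lem:small}
There is a $\delta>0$, smaller than the injectivity radius, with the following property. Let $D$ and $D'$ be discs whose boundaries are shorter than $\ell$. If some isotopy supported in a ball of radius $\delta$ carries $D$ to $D'$, then $D\sim D'$.
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ so that $\kappa=(1+\epsilon)^3$ satisfies $\kappa\ell<L$. Choose $R$ below the injectivity radius so that normal coordinates on every ball of radius $R$ distort lengths by a factor of at most $1+\epsilon$. Since $\int_0^R dr/r=\infty$, there are $\delta>0$ and a smooth function $\chi:[0,R]\to[0,1]$ with
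$$\chi=0\text{ on }[0,\delta],\qquad \chi=1\text{ near }R,\qquad 0\le r\chi'(r)\le\epsilon.$$

Let the given isotopy $\phi_t$ be supported in $B=B(p,\delta)$. In normal coordinates at $p$, set
$$\psi_\lambda(x)=\bigl(\lambda+(1-\lambda)\chi(|x|)\bigr)\,x,\qquad 0<\lambda\le1,$$
and extend by the identity. The radial and tangential stretch factors of $\psi_\lambda$ lie in $[\lambda,1+\epsilon]$, so $\psi_\lambda$ is a diffeomorphism which multiplies $g$-lengths by at most $\kappa$. As $\psi_1$ is the identity, we get $D\sim\psi_\lambda(D)$ and $D'\sim\psi_\lambda(D')$.

On $B$ we have $\psi_\lambda(x)=\lambda x$, and outside $B$ the curve $\phi_t(\partial D)$ coincides with $\partial D$. With $M=\max_t\length(\phi_t(\partial D))$, it follows that
$$\length\bigl(\psi_\lambda\phi_t(\partial D)\bigr)\le\kappa\ell+\kappa\lambda M.$$
For small $\lambda$ this is less than $L$, and then $\psi_\lambda(D)\sim\psi_\lambda(D')$.
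\end{proof}

\subsection{Resolutions of tangles}

A \emph{tangle} in a disc is a finite nonempty collection of piecewise smooth arcs and closed curves, called its \emph{components}, whose only multiple points are transverse double points in the interior. The arcs end on the boundary, at distinct points numbered $1,\dots,2k$ in cyclic order, and so define a \emph{pairing} of these points. We allow $k=0$. A tangle is \emph{proper} if it consists of arcs only, or of a single closed curve.

Each crossing can be smoothed in two ways. A \emph{resolution} of a tangle is the result of smoothing every crossing. Let $r(T,\mu)$ be the number of proper resolutions of $T$ whose pairing is $\mu$.

\begin{lemma}\label{lem:tangle}
If $T$ and $T'$ are proper tangles with the same endpoints and the same pairing, then $r(T,\mu)\equiv r(T',\mu)\pmod 2$ for every $\mu$.
\end{lemma}

\begin{proof}
To a pairing $\mu$ assign the polynomial
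$$\langle\mu\rangle=\prod_{\{a,b\}\in\mu}(y_a+y_b)\ \in\ (\Z/2)[y_1,\dots,y_{2k}],$$
the empty product being $1$. For any tangle $T$, let $\langle T\rangle$ be the polynomial of its pairing if $T$ is proper, and $0$ otherwise. We claim that the two smoothings $T_1,T_2$ of a crossing of $T$ satisfy
\begin{equation}\label{eq:skein}
\langle T\rangle+\langle T_1\rangle+\langle T_2\rangle=0.
\end{equation}

Cutting out the crossing leaves four loose ends, and $T,T_1,T_2$ are the three ways to rejoin them. Suppose that a remaining strand connects two of the loose ends. One rejoining closes this strand into a closed curve which is not the only component, and so contributes $0$. The other two have the same pairing and the same number of closed curves, and so they cancel. Otherwise the loose ends lead to four distinct endpoints $a,b,c,d$, and all other components are common to the three tangles. Then \eqref{eq:skein} follows from the identity
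$$(y_a+y_b)(y_c+y_d)+(y_a+y_c)(y_b+y_d)+(y_a+y_d)(y_b+y_c)\equiv0\pmod 2.$$

Applying \eqref{eq:skein} at every crossing gives
$$\langle T\rangle=\sum_\mu r(T,\mu)\,\langle\mu\rangle,$$
where only noncrossing pairings $\mu$ occur. In the lexicographic order with $y_1>y_2>\cdots$, the leading monomial of $\langle\mu\rangle$ is the product of the $y_a$ over the smaller members $a$ of the pairs. These smaller members determine a noncrossing pairing, just as the opening parentheses determine a balanced string of parentheses. Hence the polynomials of the noncrossing pairings are linearly independent over $\Z/2$. Since $\langle T\rangle=\langle T'\rangle$, the lemma follows.
\end{proof}

\section{From sweepouts to polygons}

In this section we replace $\gamma$ by a finite sequence of geodesic polygons. Take $\delta$ from Lemma \ref{lem:small}, and choose $n\ge3$ so that $\dist(\gamma_t(s),\gamma_t(s'))<\delta/3$ whenever $|s-s'|\le 1/n$. With indices read modulo $n$, let
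$$P=\Bigl\{(x_0,\dots,x_{n-1})\ :\ \dist(x_j,x_{j+1})<\delta/3\ \text{ for all } j,\quad \sum_j\dist(x_j,x_{j+1})<\ell\Bigr\}.$$
This is an open subset of $(S^2)^n$. We view its points as closed polygons, the minimizing geodesic from $x_j$ to $x_{j+1}$ being traversed at constant speed over $[j/n,(j+1)/n]$. The inscribed polygons $\widehat\gamma_t=(\gamma_t(j/n))_j$ form a loop in $P$. This loop has the same degree as $\gamma$, because $\dist(\widehat\gamma_t(s),\gamma_t(s))<\delta$.

A finite set of edges is in \emph{general position} if two distinct edges meet only at a common endpoint or transversally at a point interior to both, and no third edge passes through such a crossing. A \emph{coloring} of a polygon whose edges are in general position makes each complementary region black or white, with opposite colors on the two sides of every edge.

\begin{proposition}\label{prop:chain}
There are colored polygons $\beta_0,\dots,\beta_N\in P$, whose edges taken together are in general position, and closed balls $B_1,\dots,B_N$ of radius less than $\delta$, with the following properties.
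\begin{enumerate}
\item The polygon $\beta_0$ is simple, and it lies together with its black side in an open ball $B(p,\delta)$.
\item The polygon $\beta_i$ is obtained from $\beta_{i-1}$ by moving one vertex. The two old and the two new edges lie in the interior of $B_i$. The circle $\partial B_i$ is transverse to all edges and misses all vertices and crossings.
\item The colorings of $\beta_{i-1}$ and $\beta_i$ agree outside $B_i$.
\item The polygon $\beta_N$ is $\beta_0$ with the opposite coloring.
\end{enumerate}
\end{proposition}

\subsection{Existence of a contraction}

\begin{lemma}\label{lem:contraction}
There is a path in $P$ from $\widehat\gamma_0$ to a constant polygon.
\end{lemma}

\begin{proof}
The constant polygons lie in a single path component $P_0$ of $P$, which is open and closed in $P$. Suppose that $\widehat\gamma_0\notin P_0$. Let $Y=S^1\times S^1\times[0,1]$, and consider the closed subset
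$$Z=\{(t,s,a)\in Y\ :\ \gamma_t(s+a)=\gamma_t(s)\}.$$
It contains the tori $\{a=0\}$ and $\{a=1\}$. Inscribing a polygon in the subloop $\gamma_t|_{[s,s+a]}$ defines a continuous map
$$\pi:Z\to P,\qquad \pi(t,s,a)=\bigl(\gamma_t(s+ja/n)\bigr)_{j=0}^{n-1}.$$
Put $u=0$ on $\pi^{-1}(P_0)$ and $u=1$ on the rest of $Z$. This function is continuous on $Z$, so by Tietze's theorem it extends to a continuous $u:Y\to[0,1]$. We have $u=0$ on $\{a=0\}$. We have $u=1$ on $\{a=1\}$, since this torus is connected and $\pi(0,0,1)=\widehat\gamma_0$.

Now regard $S^2$ as the unit sphere in $\R^3$, and define $V:Y\to\R^3$ by
$$V(t,s,a)=(1-u)\,\gamma_t(s+a)-u\,\gamma_t(s),\qquad u=u(t,s,a).$$
At a zero of $V$ we would have $u=1/2$ and $\gamma_t(s+a)=\gamma_t(s)$. This is impossible, because $u$ takes only the values $0$ and $1$ on $Z$. Thus $V/|V|$ is a homotopy from $\gamma$, at $a=0$, to the composition of $\gamma$ with the antipodal map, at $a=1$. The antipodal map of $S^2$ has degree $-1$. Hence $\deg\gamma=-\deg\gamma$, contrary to $\deg\gamma\ne0$.
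\end{proof}

\subsection{Moving one vertex at a time}

\begin{proof}[Proof of Proposition \ref{prop:chain}]
By Lemma \ref{lem:contraction}, a path in $P$ joins $\widehat\gamma_0$ to a simple polygon inscribed in a very small circle around some point $p$. Conjugating the loop $\widehat\gamma$ by this path gives a loop of odd degree based at that simple polygon.

Cut this loop into finitely many pieces, each contained in a box $U_0\times\dots\times U_{n-1}\subset P$ whose factors are small open balls. Replace each piece by a path in the same box which moves the vertices one at a time. Boxes are contractible, so the degree is unchanged. Let $\beta_0,\dots,\beta_N=\beta_0$ be the polygons between consecutive moves. A small perturbation of the division points makes all their vertices distinct and puts all the edges in general position: choose the vertices successively, each off a finite union of geodesic segments. The polygon $\beta_0$ stays simple, and we color its small side black. This gives (1).

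While the vertex $x_j$ moves, its two edges stay within distance $2\delta/3$ of the stationary vertex $x_{j-1}$. For the $i$th move, let $B_i$ be a ball centered at that stationary vertex, with a generic radius between $2\delta/3$ and $\delta$. This gives (2).

The $i$th move is a map of an annulus into $S^2$. Let $d_i(q)\in\Z/2$ be its degree modulo $2$ at a point $q\notin\beta_{i-1}\cup\beta_i$. The function $d_i$ vanishes outside $B_i$, and it jumps exactly across the edges which belong to just one of $\beta_{i-1}$ and $\beta_i$. So, starting from the coloring of $\beta_0$ and exchanging the colors where $d_i=1$, we obtain successively a coloring of each $\beta_i$, and (3) holds. At a point lying on no edge, $\sum_i d_i$ is the degree of the whole loop modulo $2$. That degree is odd, which gives (4).
\end{proof}

\section{Proof of Theorem \ref*{thm:main}}\label{sec:proof}

Take the polygons and balls of Proposition \ref{prop:chain}. We first fix, once and for all, how corners and crossings are to be smoothed. Surround the vertices and crossings of $\beta_0\cup\dots\cup\beta_N$ by tiny disjoint balls which miss the circles $\partial B_i$ and meet the edges only in radii. For each pair of radii of such a ball, fix a \emph{rounding}: a smooth embedded arc in the ball which agrees with the two radii near its ends. At a crossing, take the roundings of opposite corners to be disjoint.

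A \emph{resolution} of $\beta_i$ is obtained by rounding $\beta_i$ at each of its vertices, and replacing each of its crossings by the roundings of one of the two pairs of opposite corners. It is a union of disjoint smooth simple closed curves. There are only finitely many resolutions, so by taking the tiny balls and the roundings small we can make all of them shorter than $\ell$.

The coloring of $\beta_i$ induces a coloring of each resolution, unchanged outside the tiny balls. If the resolution is connected, the closure of its black side is a disc, which we call its \emph{black disc}. The simple polygon $\beta_0$ has exactly one resolution $c$, and we may assume that its black disc $D_0$ lies in $B(p,\delta)$. Define
$$\nu_i=\#\{\text{connected resolutions of $\beta_i$ whose black disc is equivalent to $D_0$}\}.$$

\begin{lemma}\label{lem:parity}
For $1\le i\le N$ we have $\nu_{i-1}\equiv\nu_i\pmod2$.
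\end{lemma}

\begin{proof}
Outside $B=B_i$, the two polygons coincide and have the same coloring. Inside $B$ they form tangles $T=\beta_{i-1}\cap B$ and $T'=\beta_i\cap B$. Each polygon is a single closed curve, so these tangles are proper. The move changes only a subarc in the interior of $B$, so they have the same pairing.

Fix a smoothing of the crossings outside $B$. It suffices to compare the contributions to $\nu_{i-1}$ and $\nu_i$ of the resolutions which extend this choice. Such a resolution is specified by a resolution $S$ of $T$ or of $T'$. If $S$ is not proper, the resolution is disconnected and contributes nothing.

Let $S_1$ and $S_2$ be proper resolutions, each of $T$ or of $T'$, with the same pairing. Either they are systems of disjoint arcs which agree near $\partial B$ and join the same pairs of points, or each is one simple closed curve. In both cases the smooth Schoenflies theorem, applied one component at a time, provides an isotopy supported in $B$ which carries $S_1$ to $S_2$. This isotopy fixes the outside of $B$, so it preserves the colors. Hence the two resulting resolutions are both connected or both disconnected, and in the first case their black discs are equivalent by Lemma \ref{lem:small}.

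Whether a proper $S$ contributes therefore depends only on its pairing. In other words, there is a set $\mathcal M$ of pairings for which the two contributions are
$$\sum_{\mu\in\mathcal M}r(T,\mu)\qquad\text{and}\qquad\sum_{\mu\in\mathcal M}r(T',\mu).$$
These have the same parity by Lemma \ref{lem:tangle}.
\end{proof}

Since $\nu_0=1$, the lemma shows that $\nu_N$ is odd. The only resolution of $\beta_N$ is $c$, and its black disc is now $\overline{S^2\setminus D_0}$. Thus there is an isotopy with
$$\phi_1(D_0)=\overline{S^2\setminus D_0},\qquad \length(\phi_t(\partial D_0))<L\quad\text{for all }t.$$

Parametrize $c$ regularly. The curves $c$ and $\phi_1\circ c$ have the same image, which lies in $B(p,\delta)$. Using normal coordinates at $p$, concatenate the three families
$$\lambda c\quad(\lambda\text{ from }0\text{ to }1),\qquad \phi_t\circ c\quad(t\text{ from }0\text{ to }1),\qquad \lambda(\phi_1\circ c)\quad(\lambda\text{ from }1\text{ to }0).$$
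This is a loop in $\Lambda$ based at the constant curve $p$, and all its other curves are embedded. All lengths are less than $L$; for the first and last families this holds because $\psi_\lambda(x)=\lambda x$ on $B(p,\delta)$ and $\kappa\ell<L$.

To find the degree, take $q$ outside the closure of $B(p,\delta)$. The first and last families miss $q$. The map $(t,x)\mapsto\phi_t(x)$ is defined on the solid cylinder $[0,1]\times D_0$, so its restriction to the boundary has degree $0$. The bottom face misses $q$, and the top face covers $q$ exactly once. So the lateral face, which is the middle family, has degree $\pm1$ at $q$. After reversing the direction of the loop if necessary, we have a simple sweepout.

Finally, reparametrize each nonconstant curve at constant speed, keeping its starting point. This does not change the degree. The family remains continuous in $\Lambda$ at the constant curve, because in the first and last families the speed divided by $\lambda$ extends to a smooth positive function at $\lambda=0$. Each curve now has energy equal to the square of its length, which is less than $L^2$. Theorem \ref{thm:main} is proved. \qed

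\section{Applications to critical levels and closed geodesics}

\begin{proof}[Proof of Corollary \ref{cor:levels}]
Traversing a family $k$ times in the parameter $t$ shows that $cr(kX)\le cr(X)$. Conversely, for every $L>cr(kX)$, Theorem \ref{thm:main} gives a sweepout with energies less than $L^2$. Hence $cr(X)\le cr(kX)$.
\end{proof}

For Theorem \ref{thm:geodesic} we use two standard consequences of the Palais--Smale condition for the energy on the manifold $\mathcal H$ of $H^1$ loops; see \cite[\S1.4]{Kl} and \cite[Chapter II, \S3]{St}. Let $e>0$, and let $K\subset\mathcal H$ be the set of closed geodesics of energy $e$. First, $K$ is compact. Second, for every open $U\supset K$ (possibly empty, if $K$ is), there are $\epsilon\in(0,e)$ and a map $\eta:\mathcal H\to\mathcal H$, homotopic to the identity, which sends $\{E\le e+\epsilon\}\setminus U$ into $\{E\le e-\epsilon\}$.

\begin{proof}[Proof of Theorem \ref{thm:geodesic}]
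A family of curves shorter than the injectivity radius can be contracted along geodesics to the starting points of the curves, and so has degree $0$. Thus $W>0$, and we take $e=W^2$.

Given $U\supset K$, let $\epsilon$ and $\eta$ be as above. Theorem \ref{thm:main} provides a simple sweepout with energies less than $W^2+\epsilon$. If it missed $U$, its image under $\eta$ would be a family of degree one with lengths at most $\sqrt{W^2-\epsilon}$. Theorem \ref{thm:main} would then give a sweepout with energies less than $W^2$, which is impossible. So every such $U$ contains a curve that is simple or constant. Hence $K$ is nonempty, and by compactness some $\sigma\in K$ is a uniform limit of simple closed curves.

A transverse self-intersection of $\sigma$ would persist in all nearby curves. So $\sigma$ has none, and it is therefore an $m$-fold cover of a simple closed geodesic. The nearby simple curves wind $m$ times around an annular neighborhood of that geodesic, and a simple closed curve in an annulus winds at most once. Thus $m=1$, and $\sigma$ is a simple closed geodesic of length $W$.
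\end{proof}

\end{document}
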